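\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\eps}{\varepsilon}

\title{Counting walks in tournaments with a coin toss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Sah--Sawhney--Zhao bound on the number of walks in a tournament in a few lines, using only the inequality $a+b\ge 2\sqrt{ab}$.
\end{abstract}

\maketitle

We give a short proof of the following theorem of Sah, Sawhney, and Zhao~\cite{SSZ}, which settled a conjecture of Fox, Huang, and Lee.
A \emph{walk of length $k$} is a sequence of vertices $x_0\to x_1\to\cdots\to x_k$, with repetitions allowed.
We write $d^+(x)$ and $d^-(x)$ for the numbers of edges leaving and entering $x$.

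\begin{theorem}[\cite{SSZ}]\label{thm:main}
The number $W_k$ of walks of length $k$ in a tournament on $n$ vertices satisfies $W_k\le n\paren{\frac{n-1}{2}}^k$.
\end{theorem}

The bound is sharp for odd $n$, as one sees by taking all out-degrees equal to $\frac{n-1}{2}$.

The idea is to grow a random walk from a random edge, and to let a coin decide whether it grows forwards or backwards.
The picture shows the two ways of obtaining a given walk of length $4$.
The starting edge is bold, and each later step is labeled with its probability.
\[
\begin{tikzpicture}[xscale=2.1, yscale=1.2, >=stealth]
\node at (-.7,1) {\footnotesize heads};
\node at (-.7,0) {\footnotesize tails};
\foreach \i in {0,...,4} {
  \node (a\i) at (\i,1) {$x_{\i}$};
  \node (b\i) at (\i,0) {$x_{\i}$};
}
\draw[->, ultra thick] (a0) -- (a1);
\draw[->] (a1) -- node[above] {\scriptsize $1/d^+(x_1)$} (a2);
\draw[->] (a2) -- node[above] {\scriptsize $1/d^+(x_2)$} (a3);
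\draw[->] (a3) -- node[above] {\scriptsize $1/d^+(x_3)$} (a4);
\draw[->] (b0) -- node[above] {\scriptsize $1/d^-(x_1)$} (b1);
\draw[->] (b1) -- node[above] {\scriptsize $1/d^-(x_2)$} (b2);
\draw[->] (b2) -- node[above] {\scriptsize $1/d^-(x_3)$} (b3);
\draw[->, ultra thick] (b3) -- (b4);
\end{tikzpicture}
\]
Since $d^+(x)+d^-(x)=n-1$, a walk that is unlikely in one direction is likely in the other.
So no walk has small probability, and there cannot be many walks.

Let us compare this with earlier work.
The proof in~\cite{SSZ} establishes a recursive inequality for weighted sums of squares of walk counts, iterates it, and finishes with Cauchy--Schwarz.
The argument closest to ours is that of Dong and \'Slusarczyk~\cite[Appendix~A]{SSZ}.
They verify a Markov property for the uniform distribution on walks, expand its entropy by the chain rule from each end, and bound the conditional entropies in the average of the two expansions.
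The idea of averaging over the two directions is theirs, and both proofs use the same bound on $d^+(x)d^-(x)$ that we do.
Our simplification is to average two explicit probabilities for one walk at a time, after which neither the recursion nor entropy is needed.

Weighting a walk by the reciprocals of the degrees along it is a familiar device; see, for example, Alon, Hoory, and Linial~\cite{AHL}.
The quantity $\max_x\sqrt{d^+(x)d^-(x)}$ already appears in the work of Kwapisz~\cite{Kwa}, as an upper bound on the spectral radius of a digraph (see also~\cite{GKMR}).
More recently, Chen, Clemen, and Noel~\cite{CCN} recovered the density form of Theorem~\ref{thm:main} from a general entropy criterion for oriented forests.
For other oriented paths and trees, see~\cite{CCN,CL,HMNTW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $k=0$ and $n=1$ are trivial, so let $k\ge1$ and $r=\frac{n-1}{2}>0$.
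There are $nr$ edges, and every vertex satisfies $\sqrt{d^+(x)d^-(x)}\le\frac12\paren{d^+(x)+d^-(x)}=r$.

Pick a uniformly random edge and toss a fair coin.
On heads, extend the edge forwards by $k-1$ steps, each to a uniformly random out-neighbor.
On tails, extend it backwards by $k-1$ steps, each to a uniformly random in-neighbor.
Stop early if no step is available.
Any given walk $x_0\to\cdots\to x_k$ is the outcome with probability
\[
\frac1{nr}\cdot\frac12\paren{\prod_{i=1}^{k-1}\frac1{d^+(x_i)}+\prod_{i=1}^{k-1}\frac1{d^-(x_i)}}
\ \ge\ \frac1{nr}\prod_{i=1}^{k-1}\frac1{\sqrt{d^+(x_i)d^-(x_i)}}
\ \ge\ \frac1{nr^k},
\]
where the first inequality is $\frac12(a+b)\ge\sqrt{ab}$.
These $W_k$ probabilities sum to at most $1$, so $W_k\le nr^k$.
\end{proof}

By changing only the way the walk starts, we also recover the stability theorem~\cite[Theorem~2]{SSZ}, with its factor $1-\eps^2/2$ improved to $1-\eps^2$.

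\begin{theorem}[Stability]\label{thm:stability}
Let $k\ge2$ and $\eps\ge0$.
If a tournament on $n\ge2$ vertices has $\sum_x\abs{d^+(x)-\frac{n-1}{2}}\ge\eps\binom n2$, then
\[
W_k\le\paren{\frac{n-1}{2}}^{k-2}W_2\le(1-\eps^2)\,n\paren{\frac{n-1}{2}}^k.
\]
\end{theorem}

In particular, for $k\ge2$, only regular tournaments attain the bound in Theorem~\ref{thm:main}.

\begin{proof}
Let $r=\frac{n-1}{2}$ and $D(x)=d^+(x)d^-(x)=r^2-(d^+(x)-r)^2$.
For the second inequality we follow~\cite{SSZ}: counting walks of length $2$ by their middle vertex and applying Cauchy--Schwarz gives
\[
W_2=\sum_x D(x)\le nr^2-\frac1n\paren{\sum_x\abs{d^+(x)-r}}^2\le(1-\eps^2)nr^2.
\]

The first inequality is trivial if $k=2$ or $W_2=0$, so suppose that $k\ge3$ and $W_2>0$.
Pick a vertex $x$ with probability $D(x)/W_2$, and then pick one of the $2r$ edges at $x$ uniformly.
Extend this edge by $k-1$ random steps as before, forwards if it enters $x$ and backwards if it leaves $x$.
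Any given walk $x_0\to\cdots\to x_k$ is now the outcome with probability
\[
\frac1{2rW_2}\paren{\frac{D(x_1)}{\prod_{i=1}^{k-1}d^+(x_i)}+\frac{D(x_{k-1})}{\prod_{i=1}^{k-1}d^-(x_i)}}
\ \ge\ \frac1{rW_2}\prod_{i=2}^{k-2}\frac1{\sqrt{D(x_i)}}
\ \ge\ \frac1{r^{k-2}W_2}.
\]
Summing over all walks of length $k$ gives $W_k\le r^{k-2}W_2$.
\end{proof}

\end{document}
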